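\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\a{\alpha}
\def\la{\lambda}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\bm{\boldsymbol\mu}
\def\bA{\boldsymbol A}
\def\arm{\mathsf a}
\def\leg{\mathsf l}
\def\tr{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title[The M\"obius Graph Expansion for All $\beta$]{Positivity and Duality of the M\"obius Graph Expansion for All $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the M\"obius graph expansion of the Gaussian ensembles to arbitrary $\beta$ in an external field, so that both vertex and face degrees are recorded. For all large degree profiles in a hyperbolic range, which contains almost every M\"obius graph, the coefficient is a positive sum of terms each obeying the duality $\beta\leftrightarrow4/\beta$. More generally, we prove the positivity in the Goulden--Jackson $b$-conjecture, in its duality invariant form, for all large hyperbolic triples of partitions. It follows from the location of the zeros: as functions of $\a=2/\beta$, the coefficients vanish only on the unit circle or near $\a=-1$. The main tool is a bound of Larsen--Shalev type for Jack characters at complex $\a$.
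\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to expand the Gaussian $\beta$-ensemble over M\"obius graphs for every $\beta>0$, while keeping track of the degrees of both vertices and faces.

Mulase and Waldron \cite{MW} expanded the orthogonal, unitary and symplectic matrix integrals, $\beta=1,2,4$, over graphs drawn on compact surfaces. They found a duality between $\beta$ and $4/\beta$, and asked whether the expansion survives for other $\beta$. Bryc and Pierce \cite{BP} carried the real--quaternionic duality over to several matrices. La Croix \cite{LC} answered the question when faces are only counted: a rooted graph is weighted by a power of
\[
b=\a-1,\qquad \a=2/\beta .
\]
(Our $\a$ is the reciprocal of the $\a$ in \cite{MW}.)

An external field $\Lambda$ changes the weight of a face of degree $j$ from $N$ to $\tr\Lambda^j$. It puts vertices and faces on the same footing, as Poincar\'e duality requires. The existence of a graphical expansion in this setting is the case of maps in the \emph{$b$-conjecture} of Goulden and Jackson \cite{GJ1}, which predicts that certain coefficients $h_{\bm}$, indexed by triples of partitions of $n$, lie in $\mathbb N[b]$.

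Do\l\k{e}ga and F\'eray \cite{DF1,DF2} proved that $h_{\bm}$ is a polynomial. Mozgovoy \cite{Moz} recently proved that its coefficients are integers, and conjectured that $h_{\bm}$ is a non-negative combination of the products $b^{g-2i}(1+b)^i$. This basis goes back to \cite{LC}. The strongest positivity theorem is that of Chapuy and Do\l\k{e}ga \cite{CD}; see also \cite{BD}. It applies after summing over all choices of one partition with a given number of parts. It therefore determines the sign for an individual triple when one partition has a single part. To our knowledge, positivity was otherwise known only for a few special families.

We prove the refined positivity for every large triple with few short parts. For the matrix integral the result reads
\begin{equation}\label{intro}
[t_\mu\,p_\nu(\Lambda)]\ \log Z^{(\beta)}(t,\Lambda)
=\frac1{n\a}\sum_{0\le i\le g/2}h_i\;b^{g-2i}(1+b)^i,\qquad h_i>0 .
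\end{equation}
Here $\mu$ and $\nu$ list the vertex and face degrees of graphs with $n/2$ edges on surfaces of Euler characteristic $2-g$, and $\sum 2^ih_i$ is the number of such rooted graphs. For large $n$, formula \eqref{intro} holds whenever
\begin{itemize}
\item there are at most $n^{s_1}$ vertices and $n^{s_2}$ faces, with $s_1+s_2<\frac12$; or
\item vertex degrees are at least $p$ and face degrees at least $q$, with $\frac1p+\frac1q<\frac12$.
\end{itemize}
The first case already covers a proportion $1-o(1)$ of all rooted M\"obius graphs. We do not prove the conjecture for all triples.

The proof is analytic. We show that the one-row and one-column Jack functions dominate $h_{\bm}$ at \emph{complex} $\a$. Duality then pins the zeros to the unit circle, away from $\a=-1$, and this forces positivity. At $\a=1$, such dominance is a well-known consequence of character bounds for symmetric groups \cite{FL,LiS,MS,LS}. Our hypothesis, and the strategy of removing rows and columns against a virtual degree, are modelled on Larsen and Shalev \cite{LS}. In place of the Murnaghan--Nakayama rule we use a recursion derived from the Laplace--Beltrami operator. The same two partitions dominate $b$-Hurwitz numbers of fixed degree and large genus \cite{ALR}, but here the degree must grow.

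Section~\ref{matrix} defines the integrals. Section~\ref{graphs} states the main theorem and deduces it from an asymptotic formula, and Section~\ref{examples} gives examples. The character bound is in Section~\ref{characters} and the asymptotic formula is proved in Section~\ref{asymptotics}. Section~\ref{conclusions} lists what remains open. Two lemmas are proved in the appendices.

\section{Matrix Integrals}\label{matrix}

A partition $\mu$ has $\ell(\mu)$ parts, $m_a(\mu)$ of them equal to $a$, and $z_\mu=\prod_a a^{m_a}m_a!$. Its conjugate is $\mu'$. A box $(i,j)$ of $\la$ has arm $\arm=\la_i-j$, leg $\leg=\la'_j-i$ and content $c=\a(j-1)-(i-1)$. On symmetric functions we use the bilinear form $\langle p_\mu,p_\nu\rangle=\delta_{\mu\nu}z_\mu\a^{\ell(\mu)}$, with norm $\|\cdot\|$ when $\a>0$. The adjoint of $p_u$ is $p_u^\perp=\a u\,\partial/\partial p_u$. Put
\[
\sum_aQ_ay^a=\exp\sum_{u\ge1}\frac{p_uy^u}{\a u},\qquad\text{so that}\qquad p_u^\perp Q_a=Q_{a-u}.
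\]
Let $J_\la$ be the Jack functions and $\Theta^\la_\mu=\langle J_\la,p_\mu\rangle$. We call a function, form or operator \emph{Laurent} if its coefficients in the power sum basis lie in $\mathbb Q[\a,\a^{-1}]$. We use the following facts \cite{St,Mac,KS}.

\begin{enumerate}
\item[(J1)] The $J_\la$ form an orthogonal basis. Their coefficients are polynomials in $\a$ of degree at most $|\la|$, and
\[
j_\la=\langle J_\la,J_\la\rangle=\prod_{\square\in\la}(\a\arm+\leg+1)(\a\arm+\leg+\a).
\]
\item[(J2)] For $\la\vdash n$ we have $j_{\la'}(\a)=\a^{2n}j_\la(1/\a)$ and
\[
\Theta^{\la'}_\mu(\a)=(-1)^{n-\ell(\mu)}\a^{n+\ell(\mu)}\Theta^\la_\mu(1/\a).
\]
\item[(J3)] $J_\la/\prod_\square(\a\arm+\leg+\a)$ equals $Q_{\la_1}Q_{\la_2}\cdots$ plus a combination of such products indexed by partitions strictly dominating $\la$. The product $Q_aJ_\ka$ involves only $J_\pi$ for which $\pi/\ka$ is a horizontal strip.
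\item[(J4)] $J_\la$ is an eigenvector, with eigenvalue $E_\la=\sum_\square c$, of
\[
\Delta=\frac1{2\a}\Big(\sum_{u,v}\big(p_{u+v}p_u^\perp p_v^\perp+p_up_vp_{u+v}^\perp\big)+b\sum_u(u-1)p_up_u^\perp\Big).
\]
More generally, in each degree, the operator multiplying $J_\la$ by a given symmetric polynomial in its contents is Laurent. (It is a polynomial over $\mathbb Q[\a^{\pm1}]$ in the Sekiguchi--Debiard operators.)
\item[(J5)] For $m\ge k$, the linear map $J_\nu\mapsto J_{(m,\nu)}$ on degree $k$ is Laurent. This is the column-adding operator of Lapointe and Vinet \cite{LV}, transposed by (J2).
\end{enumerate}

For a triple $\bm=(\mu^1,\mu^2,\mu^3)$ of partitions of $n$, set
\[
g=n+2-\sum_i\ell(\mu^i),\qquad z_{\bm}=z_{\mu^1}z_{\mu^2}z_{\mu^3}.
\]
The coefficients $h_{\bm}(\a)$ are defined by
\begin{equation}\label{tau}
\tau=\sum_\la\frac{J_\la(p)J_\la(q)J_\la(r)}{j_\la},\qquad
\log\tau=\sum_{n\ge1}\sum_{\bm}\frac{h_{\bm}(\a)}{n\a}\,p_{\mu^1}q_{\mu^2}r_{\mu^3}.
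\end{equation}
By \cite{DF1,DF2}, the coefficients of $\tau$ are Laurent and $h_{\bm}\in\mathbb Q[\a]$ has degree at most $g$. By (J2),
\begin{equation}\label{duality}
h_{\bm}(\a)=(-\a)^g\,h_{\bm}(1/\a).
\end{equation}

Now let $\beta=1,2,4$, let $X$ be an $N\times N$ self-adjoint matrix with density proportional to $\exp(-\frac\beta4\tr X^2)$, and let $\Lambda$ be real diagonal. With $\tr$ the real part of the trace, consider the formal series
\[
Z^{(\beta)}(t,\Lambda)=\mathbb E\exp\sum_{j\ge1}\frac{\beta t_j}{2j}\tr(X\Lambda)^j .
\]
For $\Lambda=I$ this is the integral in \cite[(4.1)]{MW}. The Cauchy identity and the functional equation of zonal polynomials give
\begin{equation}\label{Z}
Z^{(\beta)}(t,\Lambda)=\sum_{\ell(\la)\le N}\frac{J_\la(p_j=t_j)\,J_\la(\Lambda)}{j_\la}\;
\frac{\mathbb E\,J_\la(x_1,\dots,x_N)}{J_\la(1^N)},
\end{equation}
where the eigenvalues $x_i$ have density proportional to $\prod_{i<j}|x_i-x_j|^\beta e^{-\beta\sum x_i^2/4}$. We take \eqref{Z} as the definition for all $\beta>0$. Okounkov \cite{Ok} proved that the last ratio is the coefficient of $p_2^{|\la|/2}$ in $J_\la$. Hence
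\begin{equation}\label{logZ}
\log Z^{(\beta)}(t,\Lambda)=\sum_{n\text{ even}}\ \sum_{\mu,\nu\vdash n}
\frac{h_{(\mu,\nu,2^{n/2})}(\a)}{n\a}\prod_it_{\mu_i}\prod_j\tr\Lambda^{\nu_j}.
\end{equation}

\section{Graphical Expansion}\label{graphs}

A M\"obius graph $\Gamma$ is the $1$-skeleton of a cell decomposition of a compact connected surface, orientable or not. If it has $n/2$ edges, it can be rooted at a flag in $2n/|\mathrm{Aut}(\Gamma)|$ ways. By \cite{GJ2,GJ1}, $h_{\bm}(2)$ counts rooted hypermaps with degrees $\bm$, and $h_{\bm}(1)$ counts the orientable ones. For $\bm=(\mu,\nu,2^{n/2})$ these are the rooted M\"obius graphs with vertex degrees $\mu$ and face degrees $\nu$, and $g=2-\chi$. Since $h_{\bm}(\frac12)=(-\frac12)^gh_{\bm}(2)$, formula \eqref{logZ} reduces to the theorem of \cite{MW} when $\beta=1,2,4$ and $\Lambda=I$.

Fix $B\ge1$ and $s_1,s_2,s_3>0$ satisfying the hyperbolicity condition
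\[
S=s_1+s_2+s_3<1 .
\]
We call a triple of partitions of $n$ \emph{admissible} if
\begin{equation}\label{adm}
m_a(\mu^i)\le B\,n^{s_ia}\qquad\text{for all }a\ge1,\quad i=1,2,3 .
\end{equation}

\begin{theorem}\label{main}
Let $0<\gamma\le\frac12$. There is an $n_0$, depending only on the $s_i$, $B$ and $\gamma$, such that every admissible triple with $n\ge n_0$ has the following properties.
\begin{enumerate}
\item $\displaystyle h_{\bm}=\sum_{0\le i\le g/2}h_i\,b^{g-2i}(1+b)^i$ with every $h_i>0$.
\item Every zero of $h_{\bm}$ with $|\a+1|\ge\gamma$ is simple and satisfies $|\a|=1$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Condition \eqref{adm} restricts only the parts $a<1/s_i$. It holds if $\mu^i$ has at most $n^{s_i}$ parts, or if all its parts are at least $1/s_i$. For $2^{n/2}$ we may take $s_3=\frac12$. This gives the two cases in the Introduction.
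\item Parts smaller than $1/s_i$ number $o(n)$, so $g\ge(1-S-o(1))n$.
\item Each summand in (1) satisfies \eqref{duality} by itself.
\end{enumerate}

Mozgovoy's theorem $h_{\bm}\in\mathbb Z[b]$ \cite[Theorems 3.9 and 3.10]{Moz} is used in the following corollary and nowhere else.

\begin{corollary}\label{cor}
The $b$-conjecture and its refinement \cite[Conjecture 2]{Moz} hold for admissible triples with $n\ge n_0$. If $(\mu,\nu,2^{n/2})$ is such a triple, then for every $\beta>0$ the corresponding coefficient in \eqref{logZ} is
\[
\frac1{n\a}\sum_\Gamma b^{\vartheta(\Gamma)} .
\]
The sum is over rooted M\"obius graphs with vertex degrees $\mu$ and face degrees $\nu$. The integer $\vartheta(\Gamma)\ge0$ does not depend on $\beta$, and vanishes exactly when $\Gamma$ is orientable.
\end{corollary}

\begin{proof}
The $h_i$ are integers, because $b^{g-2i}(1+b)^i$ has lowest term $b^{g-2i}$. There are $\sum2^ih_i$ rooted objects, of which $h_{g/2}$ are orientable (none if $g$ is odd). Divide them into $h_i$ families of size $2^i$, for each $i$, with one orientable member in each family having $i=g/2$. Label each family by the subsets $I$ of $\{1,\dots,i\}$, the orientable member receiving $\emptyset$. Put $\vartheta=g-2i+|I|$.
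\end{proof}

This proves that $\vartheta$ exists, but gives no geometric rule for it.

Theorem~\ref{main} rests on an asymptotic formula. Let $\Omega=\mathbb C\setminus(-\infty,0]$ and
\[
\widehat h_{\bm}=\frac{z_{\bm}}{n^2\,n!}\,h_{\bm},\qquad
\Pi_n(\a)=\prod_{i=1}^{n-1}\frac{i\a}{1+i\a}\sim\Gamma(1+1/\a)\,n^{-1/\a}.
\]

\begin{theorem}\label{asym}
As $n\to\infty$, uniformly over admissible triples:
\begin{enumerate}
\item[(i)] $\widehat h_{\bm}=\a^g\Pi_n(\a)(1+o(1))$ uniformly on $|\a|\ge r$, for each $r>1$;
\item[(ii)] $\widehat h_{\bm}=\a^g\Pi_n(\a)(1+o(1))+(-1)^g\Pi_n(1/\a)$ uniformly on compact subsets of $\Omega\cap\{|\a|\ge1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, given Theorem~\ref{asym}]
By (i) at $\a=\infty$, the coefficient of $\a^g$ in $h_{\bm}$ is positive for large $n$. By \eqref{duality}, $h_{\bm}(0)\ne0$ and the zeros are stable under $\a\mapsto1/\bar\a$.

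Suppose (2) fails along a sequence of triples. We may choose offending zeros $\a_n$ with $|\a_n|\ge1$ and $|\a_n+1|\ge\gamma$. By (i), $|\a_n|\to1$, so they eventually lie in a compact subset of $\Omega$. Put
\[
\Psi=\frac{\widehat h_{\bm}}{\a^g\Pi_n(\a)},\qquad
\omega=(-\a)^{-g}\frac{\Pi_n(1/\a)}{\Pi_n(\a)} .
\]
By (ii) and \eqref{duality}, $\Psi=1+\omega+o(1+|\omega|)$ on compact subsets of $\Omega$. There we also have
\[
\frac{d\log\omega}{d\log\a}=-g+O(\log n)=-g(1+o(1)),
\]
and $|\omega|=1$ when $|\a|=1$.

Write $\a_n=e^{i\phi_n+w_n/g}$ with $w_n\ge0$. Since $\omega(\a_n)\to-1$, we get $w_n\to0$, and then
\[
\Psi(e^{i\phi_n+w/g})\longrightarrow1-e^{-w}
\]
locally uniformly in $w$. By Hurwitz's theorem the left side eventually has exactly one zero in $|w|<1$, counted with multiplicity. Both $w_n$ and $-w_n$ are zeros. So $w_n=0$ and the zero is simple, a contradiction.

For (1), the symmetry \eqref{duality} gives an expansion of the stated shape with real $h_i$, and $h_0>0$. Thus
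\[
h_{\bm}=b^{\,g-2\lfloor g/2\rfloor}\a^{\lfloor g/2\rfloor}P(b^2/\a),\qquad
P(x)=\sum_ih_ix^{\lfloor g/2\rfloor-i}.
\]
Each root of $P$ equals $b^2/\a=-4+(\a+1)^2/\a$ for some zero $\a$ of $h_{\bm}$. By (2) it lies in $[-4,0]$ or within $\frac12$ of $-4$. It is not $0$, for then $\a=1$ would be a multiple zero. So every root has negative real part, and the real linear and quadratic factors of $P$ have positive coefficients.
\end{proof}

\section{Examples}\label{examples}

\emph{Almost all graphs.} Take $r$ edges, with four flags each, and form corners by a uniformly random matching of the $4r$ flags. The connected outcomes represent every rooted M\"obius graph equally often. The probability of a disconnected outcome is at most
\[
\sum_{1\le k\le r/2}\binom rk\binom{2r}{2k}\Big/\binom{4r}{4k}\le\sum_{1\le k\le r/2}\binom rk^{-1}\longrightarrow0 .
\]
Vertices are the loops formed by the random matching and a fixed one, and so are faces. Each therefore has expected number $\sum_{i\le2r}(2i-1)^{-1}=O(\log r)$. By Markov's inequality, a proportion $1-o(1)$ of rooted graphs is admissible with $(s_1,s_2,s_3)=(\frac15,\frac15,\frac12)$.

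\emph{Regular maps.} The triple $(\frac13,\frac17,\frac12)$ covers all large trivalent graphs with heptagonal faces, for which $g=2+n/42$. At $S=1$, however, Theorem~\ref{asym} is false. For $\bm=(4^m,4^m,2^{2m})$ it would give $h_{\bm}(1)\sim2n\,n!/z_{\bm}$, which is bounded. But the subgroups of index $m$ in $\mathbb Z^2$ give at least $m$ rooted square tilings of the torus.

\emph{Moments.} Witte and Forrester \cite[Conjecture 2]{WF} conjectured that the coefficient of each power $N^f$ in $\mathbb E\sum x_i^n$ has simple zeros, all on $|\a|=1$. For $n=4$ and $f=1$ it is $3b^2+1+b$, with zeros $\a=(5\pm i\sqrt{11})/6$. In general it is the sum of the $h_{((n),\nu,2^{n/2})}$ over $\ell(\nu)=f$, all with the same $g$. If $f\le n^s$ for a fixed $s<\frac12$, Theorem~\ref{asym} passes to this sum. The proof above then confirms their conjecture, for large $n$, for all zeros with $|\a+1|\ge\gamma$.

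\section{The Character Bound}\label{characters}

From now on $C$ denotes a constant that may change from line to line. Constants and $o(\cdot)$ terms may depend on fixed parameters and compact sets, but are uniform in the partitions. Recall that there are $e^{O(\sqrt n)}$ partitions of size at most $n$.

Put $\rho=\max(1,|\a|^{-1})$ and $\rho'=\max(1,|\a|)$. For $\la,\mu\vdash n$ and $0<s<1$ define
\begin{gather*}
\xi^\la_\mu=\rho^{\ell(\mu)}\frac{|\Theta^\la_\mu|}{|j_\la|^{1/2}},\qquad
D_\la=n!\prod_{(i,j)\in\la}\min\Big(\frac\rho j,\frac{\rho'}i\Big),\\
W_s(\mu)=\prod_iw(\mu_i,n),\qquad w(a,n)=(\rho\rho'n)^{\max(0,\,1-sa)} .
\end{gather*}
By (J2), these are invariant under $(\la,\a)\mapsto(\la',1/\a)$. At $\a=1$, $\xi^\la_\mu$ is the modulus of a character of the symmetric group, and $D_\la$ is a substitute for its degree.

\begin{theorem}\label{char}
For every compact $K\subset\Omega$ and $\ep>0$ there is a $C$ such that
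\[
\xi^\la_\mu\le Ce^{\ep n}D_\la^{s+\ep}\,W_s(\mu)\qquad(\a\in K,\quad\la,\mu\vdash n).
\]
\end{theorem}

We need four lemmas. The first is classical, and moves estimates off the real axis.

\begin{lemma}\label{bern}
Let $K\subset\mathbb C\setminus\{0\}$ be compact, and let $P$ be a Laurent polynomial with exponents in $[-d,d]$.
\begin{enumerate}
\item[(a)] $\max_K|P|\le C^d\max_{[1,2]}|P|$.
\item[(b)] Given $\delta>0$ there is $R=R(K,\delta)$ such that, for any integer $|r|\le d$, the bound $|P(x)|\le x^r$ on $[1/R,R]$ implies $|P(\a)|\le e^{\delta d}|\a|^r$ on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Bernstein's inequality for $\a^dP$. For (b), let $G$ be the Green function of the complement of $[1/R,R]$ with pole at $\infty$. The maximum principle gives $\log|\a^{-r}P|\le2d\,(G(\a)+G(1/\a))$. Here $G=\log|\zeta+\sqrt{\zeta^2-1}|$, with $\zeta$ the increasing affine coordinate taking the interval to $[-1,1]$. As $R\to\infty$, $\zeta\to-1$ and $G\to0$ uniformly on compact sets.
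\end{proof}

We regard the parts of $\mu$ as distinguishable. A subset $A$ of them is again a partition, with size $|A|$ and complement $A^c$.

\begin{lemma}\label{weights}
Let $\mu\vdash n$ and let $\a$ lie in a compact subset of $\mathbb C\setminus\{0\}$.
\begin{enumerate}
\item[(a)] Summing over splittings of $\mu$ into subsets of given sizes $k_1,\dots,k_r\ge1$,
\[
\sum\prod_uW_s(A_u)\le W_s(\mu)\prod_u(n/k_u)^{sk_u}.
\]
\item[(b)] If $m_a(\mu)\le Bn^{sa}$ for all $a$, then $W_s(\mu)=e^{o(n)}$ and
\[
\sum_{|A|=k}W_s(A)\le C^k(n/k)^{sk}\qquad(1\le k\le n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=k/n$ we have $x^{sa}w(a,k)\le x\,w(a,n)$. With $x_u=k_u/n$, it follows that $\prod_i\sum_ux_u^{s\mu_i}w(\mu_i,k_u)\le W_s(\mu)$. Expanding the product gives (a).

In (b), only the finitely many values $a<1/s$ contribute to $W_s(\mu)$, each with multiplicity at most $Bn^{sa}$. This gives the first claim, and also $\sum_iw(\mu_i,n)\le Cn$. Hence
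\[
x^{sk}\sum_{|A|=k}W_s(A)\le\prod_i\big(1+x\,w(\mu_i,n)\big)\le e^{Ck}.\qedhere
\]
\end{proof}

For fixed $M$, call $\la\vdash n$ \emph{thin} if $\prod_{(i,j)\in\la}\min(i,j)\le M^n$. The next lemma is proved in Appendix~\ref{hookapp}.

\begin{lemma}\label{hooks}
Let $\la\vdash n$ and let $\a$ lie in a compact subset of $\Omega$.
\begin{enumerate}
\item[(a)] $D_\ka\le D_\la$ for $\ka\subset\la$. Moreover,
\[
D_\la\ge\prod_{(i,j)\in\la}\min(i,j),\qquad D_\la\ge\frac{2^{\,n-\max(\la_1,\la_1')}}{n+1}.
\]
\item[(b)] If $\la$ is thin and $\ka\subset\la$, then $|j_\ka(\a)|=e^{o(n)}j_\ka(1)|\a|^{2r(\ka)}$, where $r(\ka)$ counts the boxes of $\ka$ with $\arm>\leg$.
\item[(c)] If $|\a|\ge1$ and $\ep>0$, then $|\a|^{-n}|j_\la|^{1/2}\le Ce^{\ep n}\,n!\,D_\la^{\ep-1}$.
\end{enumerate}
\end{lemma}

The last lemma, proved in Appendix~\ref{rowapp}, removes the first row of a partition. Write $\la=(m,\nu)$, $k=|\nu|$ and $n=m+k$. Let $V_\nu$ be the span of the $J_\ka$ with $\ka\subset\nu$.

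\begin{lemma}\label{row}
There are Laurent elements $F_t\in V_\nu$ of degree $k-t$, whose coefficients have exponents $O(k)$, such that
\begin{equation}\label{strip}
J_\la=m!\,\a^m\sum_{t=0}^kQ_{m+t}F_t .
\end{equation}
For $\a$ in a compact subset of $(0,\infty)$ and fixed $\delta>0$,
\[
\sum_t\|F_t\|\le\begin{cases}C^k\,\|J_\nu\|&\text{if }m\ge2k,\\ e^{o(m)}\|J_\nu\|&\text{if }m\ge n^{1/2+\delta}.\end{cases}
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{char}]
We may assume that $K$ is stable under inversion. We treat $K\subset(0,\infty)$ first and general $K$ afterwards, each by induction on $n$. It suffices to carry out the inductive step for $n$ beyond a threshold independent of the constant in the theorem. By symmetry assume $\la_1/\rho\ge\la_1'/\rho'$. With $\la=(m,\nu)$ this gives
\begin{equation}\label{minbox}
\min(\rho/j,\rho'/i)\ge\rho/m\quad\text{on }\la,\qquad D_\la\ge(n/em)^n .
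\end{equation}

\emph{Step 1: shapes bounded directly.} Suppose $K$ is real, and fix $\delta>0$ with $(s+\ep)(\frac12-\delta)>\frac s2$. By Cauchy--Schwarz and $z_\mu\le n^{\ell(\mu)}$,
\[
\xi^\la_\mu\le(\rho\rho'n)^{\ell(\mu)/2}\le(\rho\rho'n)^{sn/2}W_s(\mu).
\]
If $m<n^{1/2+\delta}$, then \eqref{minbox} gives the theorem with constant $1$ for large $n$.

For general $K$, apply the real case with $\ep/2$ on $[1,2]$, and then Lemma~\ref{bern}(a) to $\Theta^\la_\mu$. The quantities $|j_\la|$, $D_\la$, $W_s(\mu)$ and $\rho^{\ell(\mu)}$ vary by factors at most $C^n$ on $K\cup[1,2]$. Hence $\xi^\la_\mu\le C_1^nD_\la^{s+\ep/2}W_s(\mu)$, which suffices if $D_\la\ge M^n$ for $M=C_1^{2/\ep}$.

There remain two situations:
\begin{itemize}
\item $K$ is real and $m\ge n^{1/2+\delta}$;
\item $K$ is general, $\la$ is thin, and $m\ge n/(eM)$.
\end{itemize}

\emph{Step 2: removing the row.} The $p_u^\perp$ are derivations, so $\langle Q_af,p_\mu\rangle=\sum_{|A|=\deg f}\langle f,p_A\rangle$. Expanding the $F_t$ in Jack functions, \eqref{strip} gives
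\begin{equation}\label{rec}
\xi^\la_\mu\le\sum_{\ka\subset\nu}c_\ka\sum_{|A|=|\ka|}\rho^{\ell(A^c)}\xi^\ka_A,\qquad
c_\ka=\frac{m!|\a|^m|j_\nu|^{1/2}}{|j_\la|^{1/2}}\cdot\frac{|\langle F_{k-|\ka|},J_\ka\rangle|}{|j_\nu j_\ka|^{1/2}} .
\end{equation}
We claim that $c_\ka\le e^{o(m)}$.

The first fraction is a product over the first row of $\la$. Each factor is bounded and is $1+O((\leg+1)/(\arm+1))$. By Cauchy--Schwarz its logarithm is at most
\[
C\sum\sqrt{(\leg+1)/(\arm+1)}\le C\sqrt{n(1+\log n)}=o(m).
\]
For real $K$ the second fraction is bounded by Lemma~\ref{row}. In the thin case, Lemmas~\ref{row} and~\ref{hooks}(b) bound the Laurent polynomial $\langle F_{k-|\ka|},J_\ka\rangle$ on any fixed interval $[1/R,R]$ by
\[
e^{o(n)}\sqrt{j_\nu(1)j_\ka(1)}\;x^{r(\nu)+r(\ka)} .
\]
Its exponents are $O(n)$. By Lemmas~\ref{bern}(b) and~\ref{hooks}(b), the second fraction is at most $e^{\delta'n}$ on $K$ for any fixed $\delta'>0$ and large $n$. This proves the claim.

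\emph{Step 3: the induction.} Let $|\ka|=k-t$. Since $\rho^{\ell(A^c)}\le\rho^{s|A^c|}W_s(A^c)$, Lemma~\ref{weights}(a) gives
\[
\sum_{|A|=|\ka|}\rho^{\ell(A^c)}W_s(A)\le W_s(\mu)\Big[(n+1)\binom n{|\ka|}\rho^{m+t}\Big]^s .
\]
Next,
\begin{equation}\label{mono}
\binom n{|\ka|}\rho^{m+t}D_\ka\le\binom nk\rho^mD_\nu\le(\rho n)^{\sqrt{\rho n}}D_\la .
\end{equation}
The first inequality follows from \eqref{minbox} and $m!/(m+t)!\le m^{-t}$. For the second, the ratio of the middle term to $D_\la$ telescopes down each column $j$ to $\max(1,\rho\la'_j/\rho'j)\le\rho n$. This exceeds $1$ only if $j^2\le\rho n$.

Insert the inductive hypothesis, with constant $C_0$, in \eqref{rec}. We obtain
\[
\xi^\la_\mu\le C_0\,e^{\ep(n-m)+o(m)}D_\la^{s+\ep}W_s(\mu),
\]
which closes the induction for large $n$.
\end{proof}

\section{The Asymptotic Formula}\label{asymptotics}

For a triple of partitions of $n$, put $W(\bm)=\prod_iW_{s_i}(\mu^i)$ and
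\[
T_{\bm}=\sum_{\la\vdash n}U_\la,\qquad
U_\la=\frac{\Theta^\la_{\mu^1}\Theta^\la_{\mu^2}\Theta^\la_{\mu^3}}{\a^nj_\la},\qquad
M_n=U_{(n)}=n\,n!\,\a\,\Pi_n(\a).
\]
The function $T_{\bm}$ is a Laurent polynomial with exponents $O(n)$. Taking the logarithm in \eqref{tau},
\begin{equation}\label{cum}
h_{\bm}=\frac{n\a^{g-1}}{z_{\bm}}\,T^c_{\bm},\qquad
T^c_{\bm}=\sum_{r\ge1}\frac{(-1)^{r-1}}r\sum_{(\bA_1,\dots,\bA_r)}T_{\bA_1}\cdots T_{\bA_r}.
\end{equation}
The inner sum is over ordered splittings of the parts of $\bm$ into non-empty \emph{blocks}, each block being a triple of partitions of equal size.

By (J2), $U_{\la'}(\a)=(-\a)^{2-g}U_\la(1/\a)$. For $\a\ne0$ in a compact set and $k\le n/2$,
\begin{equation}\label{Mratio}
\Big|\frac{M_{n-k}}{M_n}\Big|=\frac{(n-k)!^2}{n!^2}\prod_{i=n-k}^{n-1}|i+1/\a|\le C^kn^{-k}.
\end{equation}
Take $\ep>0$ with $4\ep<1-S$. On compact subsets of $\Omega\cap\{|\a|\ge1\}$, Theorem~\ref{char} and Lemma~\ref{hooks}(c) give
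\begin{equation}\label{term}
|U_\la|\le Ce^{4\ep n}\,n!\,D_\la^{S+4\ep-1}\,W(\bm).
\end{equation}
Sum this on $[1,2]$ and apply Lemma~\ref{bern}(a). For \emph{every} triple $\bA$ of size $k$ we obtain
\begin{equation}\label{crude}
|T_{\bA}|\le C^k\,k!\,W(\bA)\qquad\text{on compact subsets of }\mathbb C\setminus\{0\}.
\end{equation}

The partitions with a long first row must be summed before they are estimated, because their poles on the negative axis cancel. Let $R_k=\sum_{\nu\vdash k}U_{(n-k,\nu)}$.

\begin{lemma}\label{near}
For each $R>1$ there are $\eta_0>0$ and $C$ such that, for admissible $\bm$ and $1\le k\le\eta_0n$,
\[
|R_k/M_n|\le\big(C(k/n)^{1-S}\big)^k\qquad\text{on }1/R\le|\a|\le R .
\]
\end{lemma}

\begin{proof}
Let $m=n-k\ge2k$ and $Y^\nu_\mu=\Theta^{(m,\nu)}_\mu/(m!\,\a^m)$. Telescoping the hooks of the first row gives $j_{(m,\nu)}=j_{(m)}j_\nu/v_\nu(1/m)$, where
\[
v_\nu(y)=\prod_{\square\in\nu}\frac{(\a-yc)\,(\a-y(c+\a-1))}{(\a-y(c-1))\,(\a-y(c+\a-2))}=\sum_{d\ge0}v_{\nu,d}\,y^d .
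\]
The series converges at $y=1/m$ on the annulus if $\eta_0$ is small. So
\[
R_k=\a^{-k}M_m\sum_{d\ge0}m^{-d}P_d,\qquad
P_d=\sum_{\nu\vdash k}v_{\nu,d}\,\frac{Y^\nu_{\mu^1}Y^\nu_{\mu^2}Y^\nu_{\mu^3}}{j_\nu}.
\]
Here $v_{\nu,d}$ is a symmetric polynomial in the contents, with Laurent coefficients. By (J4) and (J5), $P_d$ arises by applying three Laurent linear forms to the degree $k$ part of $\tau$. It is therefore a Laurent polynomial. Its exponents are $O(k+d)$, since $v_{\nu,d}$ is a polynomial of degree at most $d$ in $1/\a$, and $Y^\nu_\mu$ has exponents $O(k)$ by \eqref{strip}.

Now let $\a\in[1,2]$. For $|y|\le1/(10k)$ each factor of $v_\nu$ is $1+O(1/k)$, so $|v_{\nu,d}|\le C(10k)^d$. By Lemma~\ref{row}, Theorem~\ref{char}, and Lemmas~\ref{hooks}(a) and~\ref{weights}(b),
\[
|Y^\nu_{\mu^i}|\le C^kj_\nu^{1/2}\sum_{\ka\subset\nu}\sum_{|A|=|\ka|}\xi^\ka_A
\le C^kj_\nu^{1/2}D_\nu^{s_i+\ep}(n/k)^{s_ik}.
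\]
We used $(n/k')^{k'}\le e^k(n/k)^k$ for $k'\le k$. Lemma~\ref{hooks}(c) now gives
\[
|P_d|\le C^{k+d}k^d\,k!\,(n/k)^{Sk}.
\]
By Lemma~\ref{bern}(a) the same bound holds on the annulus, with a larger $C$. Sum over $d$, with $\eta_0$ small, and use \eqref{Mratio}.
\end{proof}

\begin{lemma}\label{disc}
Uniformly over admissible triples,
\begin{enumerate}
\item[(i)] $T_{\bm}=M_n(1+o(1))$ on compact subsets of $\{|\a|>1\}$;
\item[(ii)] $T_{\bm}=M_n(\a)(1+o(1))+(-\a)^{2-g}M_n(1/\a)$ on compact subsets of $\Omega\cap\{|\a|\ge1\}$.
\end{enumerate}
In both cases $|T_{\bm}|\le C|M_n|$ for large $n$.
\end{lemma}

\begin{proof}
Fix $R$ so that the given compact set lies in $|\a|<R$. Choose $\eta<\min(\eta_0,\frac13)$ with $C\eta^{1-S}\le\frac12$ in Lemma~\ref{near}. By dominated convergence, the partitions with $\la_1\ge(1-\eta)n$ contribute $M_n(1+o(1))$ on the whole annulus. Their conjugates contribute $(-\a)^{2-g}M_n(1/\a)(1+o(1))$.

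Every other partition has $D_\la\ge2^{\eta n}/(n+1)$. Apply \eqref{term} with $\ep$ small, recalling that $W(\bm)=e^{o(n)}$. On any compact subset of $\Omega\cap\{1\le|\a|\le R\}$, these partitions contribute at most $n!\,e^{-c_0n}$ for large $n$, where $c_0=(1-S)\eta/2$. On the same set $|M_n|=n!\,n^{O(1)}$, and
\[
\Big|\frac{\a^{2-g}M_n(1/\a)}{M_n(\a)}\Big|\le C|\a|^{-g}n^{\operatorname{Re}(1/\a-\a)}\le C|\a|^{-g+C\log n}\le C .
\]
This proves (ii) and the accompanying bound.

For (i) we must cross the negative axis. Choose $r>1$ so that the given set lies in $|\a|>r$. The function $\mathcal E=T_{\bm}-\sum_{0\le k\le\eta n}R_k$ is holomorphic on $r\le|\a|\le R$. It is bounded there by $C^nn!$, by \eqref{crude} and Lemma~\ref{near}.

For each $\delta>0$, the preceding estimates give $|\mathcal E|\le n!\,e^{-c_1n}$ for large $n$ on the part of this annulus where $|\operatorname{Im}\a|\ge\delta$. The constant $c_1=\frac12\min(c_0,(1-S)\log r)$ does not depend on $\delta$. Apply the sub-mean value inequality for $\log|\mathcal E|$ on circles of a fixed small radius, centred on the given set. The proportion of such a circle in the strip $|\operatorname{Im}\a|<\delta$ tends to $0$ with $\delta$, uniformly in the centre. Taking $\delta$ small gives $|\mathcal E|\le n!\,e^{-c_1n/2}$, and (i) follows.
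\end{proof}

\begin{lemma}\label{conn}
On the compact sets of Lemma~\ref{disc}, $T^c_{\bm}=T_{\bm}+o(|M_n|)$ uniformly over admissible triples.
\end{lemma}

\begin{proof}
We bound the terms with $r\ge2$ in \eqref{cum}. A block of size at least $\delta n$ is admissible with $B/\delta$ in place of $B$, so Lemma~\ref{disc} applies to it. Let $\eta<\frac12$ be a new small constant.

Suppose first that one block has size $n-k$ with $1\le k\le\eta n$. By \eqref{Mratio} its factor is at most $C^kn^{-k}|M_n|$. Let $\bA$ be the union of the other blocks, and fix their sizes $k_u$. By \eqref{crude} and Lemma~\ref{weights}(a), the splittings of $\bA$ contribute at most
\[
C^kW(\bA)\prod_uk_u!\,(k/k_u)^{Sk_u}\le C^kk^kW(\bA).
\]
There are at most $2^k(k+1)$ choices of the sizes and of the position of the large block. Summing over $\bA$ by Lemma~\ref{weights}(b), we get the bound
\[
|M_n|\sum_{1\le k\le\eta n}\big(C(k/n)^{1-S}\big)^k,
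\]
with $C$ independent of $\eta$. For small $\eta$ this is $o(|M_n|)$.

In the remaining terms all sizes $k_u$ are less than $(1-\eta)n$, so $\prod(k_u/n)^{k_u}\le(1-\eta)^n$. A block $\bA$ of size $k$ satisfies $|T_{\bA}|\le B_k\,k!\,W(\bA)$. Here we take $B_k=C^k$ for $k<\delta n$, by \eqref{crude}, and $B_k=n^C$ for $k\ge\delta n$, by Lemma~\ref{disc}. Use Lemma~\ref{weights}(a) and
\[
\prod k_u!\le n!\prod e\sqrt{k_u}\,(k_u/n)^{k_u}.
\]
The total is at most
\[
n!\,W(\bm)\,(1-\eta)^{(1-S)n/2}\sum_{k_1+\dots+k_r=n}\prod_u\phi(k_u),\qquad
\phi(k)=e\sqrt k\,B_k\,(k/n)^{(1-S)k/2}.
\]
Choose $\delta$ so that $\sum_{k<\delta n}\phi(k)\le\frac12$. At most $1/\delta$ of the $k_u$ are as large as $\delta n$, so the sum over all compositions is $n^{O(1)}$. The total is thus exponentially smaller than $|M_n|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
Lemmas~\ref{disc} and~\ref{conn}, inserted in \eqref{cum}, give (ii), and give (i) on the circle $|\a|=r$. Since $\deg h_{\bm}\le g$, the function $\widehat h_{\bm}/(\a^g\Pi_n(\a))$ is holomorphic for $|\a|>1$, including at $\infty$. The maximum principle extends (i) to $|\a|\ge r$.
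\end{proof}

\section{Conclusions}\label{conclusions}

For every large admissible triple, and so for the degree profile of almost every M\"obius graph, we have found:
\begin{itemize}
\item a positive expansion valid for all $\beta$, in which each term obeys the duality;
\item an asymptotic formula for $h_{\bm}$ at complex $\a$, whose condition $S<1$ cannot be relaxed to $S\le1$;
\item that the zeros of $h_{\bm}$ lie on the unit circle, apart from those near $-1$.
\end{itemize}
The statement one would most like is Theorem~\ref{main}(1), with $h_i\ge0$, for \emph{all} triples. It remains open. Our method needs $g$ proportional to $n$, and we have not computed $n_0$. Three further questions suggest themselves.
\begin{enumerate}
\item Can \eqref{adm} be weakened to $\sum_i\ell(\mu^i)\le\delta n$? The sums $R_k$ are then no longer small, and one would have to show that their connected total does not vanish.
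\item Do the zeros near $\a=-1$ also lie on the unit circle?
\item Is there a geometric choice of $\vartheta$ in Corollary~\ref{cor}?
\end{enumerate}

\appendix

\section{Removing a Row}\label{rowapp}

We prove Lemma~\ref{row}. The method is the classical one of solving the eigenvalue equation term by term, as for Harish-Chandra series.

\emph{The recursion.} Let $f$ be homogeneous. The second order part of $\Delta$ contributes to $\Delta(Q_af)$ the cross term $\a^{-1}\sum_{u,v}p_{u+v}Q_{a-u}\,p_v^\perp f$. From $\sum_{l=1}^ap_lQ_{a-l}=\a aQ_a$ we have
\[
\sum_{u\ge1}p_{u+v}Q_{a-u}=\a(a+v)Q_{a+v}-\sum_{l=1}^vp_lQ_{a+v-l}.
\]
Together with $\sum_lp_lp_l^\perp=\a\deg$, this gives
\begin{equation}\label{leib}
\Delta(Q_af)=Q_a\big(E_{(a)}+\Delta-\deg f\big)f+\sum_{u\ge1}Q_{a+u}\,\mathcal N_{a+u,u}f,
\end{equation}
where
\[
\mathcal N_{a,u}=a\,p_u^\perp-\a^{-1}\sum_{l\ge1}p_lp_{l+u}^\perp .
\]
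By (J3), $V_\nu$ is stable under the $Q_a^\perp$, hence under the $p_u^\perp$. It is also stable under $\Delta$, and
\[
[p_u^\perp,\Delta]=u\sum_lp_lp_{l+u}^\perp+\frac u2\sum_{v<u}p_v^\perp p_{u-v}^\perp+\frac{bu(u-1)}2p_u^\perp .
\]
So it is stable under $\mathcal N_{a,u}$.

Set $f_0=J_\nu$, and define $f_t\in V_\nu$ of degree $k-t$ by
\begin{equation}\label{ft}
\big(E_{(m+t)}+\Delta-(k-t)-E_\la\big)f_t=-\sum_{u=1}^t\mathcal N_{m+t,u}f_{t-u}.
\end{equation}
On $J_\ka$, with $\ka\subset\nu$ and $|\nu/\ka|=t\ge1$, the operator on the left has eigenvalue
\[
G_\ka=E_{(m+t,\ka)}-E_\la=\a\Big(\sum_{u=1}^t(m+u)-\sum_{(i,j)\in\nu/\ka}j\Big)+\sum_{(i,j)\in\nu/\ka}i .
\]
For $\a>0$ we have $G_\ka\ge\frac\a2\,t(m-\nu_1+t)>0$, so the $f_t$ are well defined.

By \eqref{leib}, $\sum_tQ_{m+t}f_t$ is an eigenvector of $\Delta$ with eigenvalue $E_\la$. By (J3) it involves only $J_\pi$ with $(\pi_2,\pi_3,\dots)\subset\nu$. These have $E_\pi>E_\la$ unless $\pi=\la$, so the sum is a multiple of $J_\la$. Comparing coefficients of $Q_{\la_1}Q_{\la_2}\cdots$ gives \eqref{strip}, with
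\[
F_t=Hf_t,\qquad H=\prod_{j\le\nu_1}\Big(1+\frac{\nu'_j}{\a(m-j+1)}\Big).
\]

\emph{The norms.} Let $\a>0$. In degree at most $k$ we have $\sum_l\|p_l^\perp f\|^2\le\a k\|f\|^2$. By Cauchy--Schwarz, $\|\mathcal N_{a,u}\|\le a\sqrt{\a k}+k$. Hence \eqref{ft} gives
\begin{equation}\label{prod}
\sum_t\|f_t\|\le\|J_\nu\|\prod_{t=1}^k\Big(1+\frac{2\big((m+t)\sqrt{\a k}+k\big)}{\a\,t(m-\nu_1+t)}\Big).
\end{equation}
Let $\a$ lie in a compact set. If $m\ge2k$, the $t$-th factor is at most $1+C\sqrt k/t$ and $H\le C^k$. This gives the first bound.

If $m\ge n^{1/2+\delta}$, the factor is at most $(1+Cm\sqrt n/t^2)(1+C\sqrt n/t)$. Since $\prod_t(1+x/t^2)\le e^{\pi\sqrt x}$, the product is at most
\[
\exp\big(Cm^{1/2}n^{1/4}+C\sqrt n\log n\big)=e^{o(m)}.
\]
Also $\log H\le C\sqrt{n(1+\log n)}=o(m)$, by $\log(1+x)\le\sqrt x$ and Cauchy--Schwarz. This gives the second bound.

\emph{Absence of poles.} The $Q_a$ freely generate the symmetric functions over $\mathbb Q[\a^{\pm1}]$. If $m>k$, then \eqref{strip} says $m!\a^mF_t=\partial J_\la/\partial Q_{m+t}$, so $F_t$ is Laurent.

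For the other values of $m$, regard $m$ as an indeterminate in \eqref{ft}. The coefficients of
\[
\widetilde F_t=f_t\prod_{j\le\nu_1}\big(\a(m-j+1)+\nu_j'\big)
\]
are rational in $(m,\a)$. Their denominators are products of polynomials in $\a$ and of the irreducible polynomials $G_\ka(m,\a)$.

Suppose an irreducible factor other than $\a$ survives in a reduced denominator. For every large integer $m$ it vanishes at some $\a\ne0$, and the numerator vanishes at only finitely many of these points. This would give $F_t$ a non-zero pole for some $m>k$, which is impossible. So $\widetilde F_t$ has coefficients in $\mathbb Q[m,\a^{\pm1}]$, and $F_t$ is Laurent for every integer $m\ge\nu_1$.

Finally, \eqref{prod} shows that the coefficients of $F_t$ are $O(\a^{-3k})$ as $\a\to0$ and $O(\a^k)$ as $\a\to\infty$. So their exponents are $O(k)$. \qed

\section{Hook Products}\label{hookapp}

We prove Lemma~\ref{hooks}.

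(a) In a standard tableau, the box numbered $u$ has $\max(i,j)\le ij\le u$. Adding that box multiplies $D$ by at least $u/\max(i,j)\ge\min(i,j)$. This proves the first two claims. For the third, number the first hook, of size $h=\la_1+\la_1'-1$, before the other boxes. Then
\[
D_\la\ge\frac{h!}{\la_1!\,\la_1'!}\,2^{n-h}\ge\frac{2^{\min(\la_1,\la_1')+n-h}}{n+1}.
\]

(b) Let $d$ be the side of the Durfee square of $\la$. Thinness gives $(d/2)^{d^2/4}\le M^n$, so $d^2=o(n)$. Fix $R$. Outside the Durfee square, each box of $\ka$ has $\arm+1\le d$ or $\leg+1\le d$. So at most $(2R+1)d^2=o(n)$ boxes satisfy
\[
1/R\le(\arm+1)/(\leg+1)\le R .
\]
For every box, both hook factors in (J1), divided by their value at $\a=1$, have modulus between positive constants. For the boxes outside the exceptional set, this modulus is $|\a|(1+O(1/R))$ if $\arm>\leg$, and $1+O(1/R)$ otherwise. Let $n\to\infty$ and then $R\to\infty$.

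(c) Put $x=\arm+1$ and $y=(\leg+1)/|\a|$. Then $|\a|^{-n}|j_\la|^{1/2}\le\prod_\square(x+y)$. We claim that
\begin{equation}\label{maj}
\prod_\square\max(x,y)\le\prod_{(i,j)\in\la}\max(j,i/|\a|)=n!/D_\la .
\end{equation}
Fix integers $u,v\ge0$. The boxes with $\arm<u$ form a final segment of each column. In each segment, the boxes with $\leg<v$ are at least as numerous as the boxes in the first $v$ rows. Therefore
\[
\#\{\arm<u,\ \leg<v\}\ge\sum_{i\le v}\min(\la_i,u)=\#\{j\le u,\ i\le v\}.
\]
So, after sorting, each factor on the left of \eqref{maj} is at most the corresponding factor on the right.

The remaining product $\prod(x+y)/\max(x,y)$ is at most $2^n$. This is at most $D_\la^\ep$ unless $\la$ is thin with $M=2^{1/\ep}$. In that case the product is $e^{o(n)}$, by the count in (b). \qed

\begin{thebibliography}{99}

\bibitem{ALR} D.~Accadia, D.~Lewa\'nski and G.~Ruzza, \emph{On the large genus of Hurwitz numbers}, arXiv:2604.12880.

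\bibitem{BD} H.~Ben Dali, \emph{Generating series of non-oriented constellations and marginal sums in the Matching-Jack conjecture}, Algebr. Comb. \textbf{5} (2022).

\bibitem{BP} W.~Bryc and V.~Pierce, \emph{Duality of real and quaternionic random matrices}, Electron. J. Probab. \textbf{14} (2009).

\bibitem{CD} G.~Chapuy and M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. \textbf{409} (2022).

\bibitem{DF1} M.~Do\l\k{e}ga and V.~F\'eray, \emph{Gaussian fluctuations of Young diagrams and structure constants of Jack characters}, Duke Math. J. \textbf{165} (2016).

\bibitem{DF2} M.~Do\l\k{e}ga and V.~F\'eray, \emph{Cumulants of Jack symmetric functions and the $b$-conjecture}, Trans. Amer. Math. Soc. \textbf{369} (2017).

\bibitem{FL} S.~Fomin and N.~Lulov, \emph{On the number of rim hook tableaux}, Zap. Nauchn. Sem. POMI \textbf{223} (1995).

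\bibitem{GJ1} I.~P.~Goulden and D.~M.~Jackson, \emph{Connection coefficients, matchings, maps and combinatorial conjectures for Jack symmetric functions}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem{GJ2} I.~P.~Goulden and D.~M.~Jackson, \emph{Maps in locally orientable surfaces, the double coset algebra, and zonal polynomials}, Canad. J. Math. \textbf{48} (1996).

\bibitem{KS} F.~Knop and S.~Sahi, \emph{A recursion and a combinatorial formula for Jack polynomials}, Invent. Math. \textbf{128} (1997).

\bibitem{LC} M.~A.~La Croix, \emph{The combinatorics of the Jack parameter and the genus series for topological maps}, Ph.D. thesis, University of Waterloo, 2009.

\bibitem{LV} L.~Lapointe and L.~Vinet, \emph{A Rodrigues formula for the Jack polynomials and the Macdonald--Stanley conjecture}, Internat. Math. Res. Notices (1995), no.~9, 419--424.

\bibitem{LS} M.~Larsen and A.~Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. \textbf{174} (2008).

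\bibitem{LiS} M.~W.~Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004).

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995, Chapters VI and VII.

\bibitem{Moz} S.~Mozgovoy, \emph{Refined $b$-conjecture, Hurwitz theory and Hilbert schemes}, preprint, arXiv:2612.06115.

\bibitem{MW} M.~Mulase and A.~Waldron, \emph{Duality of orthogonal and symplectic matrix integrals and quaternionic Feynman graphs}, Comm. Math. Phys. \textbf{240} (2003); arXiv:math-ph/0206011.

\bibitem{MS} T.~W.~M\"uller and J.-C.~Schlage-Puchta, \emph{Character theory of symmetric groups, subgroup growth of Fuchsian groups, and random walks}, Adv. Math. \textbf{213} (2007).

\bibitem{Ok} A.~Okounkov, \emph{Proof of a conjecture of Goulden and Jackson}, Canad. J. Math. \textbf{49} (1997).

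\bibitem{St} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. \textbf{77} (1989).

\bibitem{WF} N.~S.~Witte and P.~J.~Forrester, \emph{Moments of the Gaussian $\beta$ ensembles and the large-$N$ expansion of the densities}, J. Math. Phys. \textbf{55} (2014); arXiv:1310.8498.

\end{thebibliography}

\end{document}
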